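# Self-gravitating hopfions and knots in asymptotically de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct geodesically complete solutions of the Einstein–Maxwell equations with $\Lambda>0$ whose weak-field limits are the hopfions of de Sitter spacetime. In an explicit family of finite amplitude, all electric and all magnetic lines form Hopf fibrations at every time. More generally, every link is realized by closed field lines which survive from past to future conformal infinity. We also prove that a hopfion requires a gravitational wave of first order in its amplitude, and that in this regime it cannot remain exactly null. The paper extends arXiv:2403.14245 from test fields to the full nonlinear theory.

## 1 Introduction

An electromagnetic hopfion is a null solution of the source-free Maxwell equations whose field lines are the fibres of a Hopf fibration. Every line is closed, and any two lines of the same kind are linked once. The basic example goes back to Trautman and Rañada [2, 3]. The lines of a null field move along light rays, so their topology is constant in time [4]. Torus knots were obtained by Kedia et al. [5], and Bode [6] proved that every link occurs in a null field on Minkowski spacetime.

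Such fields have also been studied on cosmological backgrounds [7, 8]. Grzela, Jezierski and Smołka [1] carried the generalized hopfions $\Phi_l$ of [9] to de Sitter spacetime. For $l=1$ they found the Hopf structure on the slice $t=0$ and computed the charges inside the horizon.

All of these are test fields, and much less is known when the field gravitates. Kopiński and Natário [10] place a field aligned with Hopf circles in closed universes which contain additional matter. The electrovacuum solutions of Brill [11] and of Anderson and Torre [12] have $SU(2)$ symmetry, but they are not deformations of the null hopfion. Gravitational hopfions are known in linearized theory [13] and for complex anti-self-dual metrics [14]. To our knowledge, no global Einstein–Maxwell solution was known which has the hopfion as its weak-field limit, or whose field lines keep a prescribed link type.

There are two obstacles. On a closed slice the total angular momentum must vanish, while that of a hopfion does not. Moreover, the usual proof that the topology is conserved requires a null field, and we show that backreaction destroys this property. The aim of the paper is to overcome both obstacles. The results are the following.

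1. An explicit family of initial data of finite amplitude develops into complete spacetimes in which **all** field lines are Hopf circles at **all** times (Theorems 2.1 and 3.1).
2. Every solution of [1] is the test-field limit of complete Einstein–Maxwell spacetimes. Any finite set of its disjoint closed lines can be preserved up to conformal infinity, and **every link** occurs for a suitable field (Theorems 2.3 and 3.2).
3. The size of the gravitational perturbation in these solutions is optimal, and at this size exact nullity is impossible (Theorem 4.1).

The paper is organized as follows. Section 2 constructs the solutions and section 3 describes their field lines. Section 4 treats the charges and the obstruction. Appendix A solves the constraint equations, and appendix B contains a lemma on closed lines.

### 1.1 Notation and conventions

We set $c=G=1$ and $\Lambda=3$, so the Hubble constant is $1$. The field equations are
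$$R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+3g_{\mu\nu}=2F_{\mu\lambda}F_\nu{}^{\lambda}-\tfrac12g_{\mu\nu}F_{\kappa\lambda}F^{\kappa\lambda},\qquad d\mathcal F=0,$$
where $\mathcal F$ is the self-dual two-form with imaginary part $F$. On a slice with metric $h$, the pull-back $\mathcal Z$ of $\mathcal F$ defines $Z=E+iB$ by $Z\lrcorner\, dV_h=\mathcal Z$. The electric and magnetic lines are tangent to the kernels of $\operatorname{Re}\mathcal Z$ and $\operatorname{Im}\mathcal Z$, so they are conformally invariant.

The second fundamental form is $K=\frac12\partial_th$ in Gaussian time. The constraints on the data $(h,K,\mathcal Z)$ are $d\mathcal Z=0$ and
$$R(h)-|K|^2+(\operatorname{tr}K)^2=6+2\rho,\qquad \operatorname{div}K-d\operatorname{tr}K=-J, \tag{1.1}$$
with $\rho=E^2+B^2$ and $J=2E\times B$. On a closed slice the second equation is equivalent to
$$\tfrac12\int\big(K-(\operatorname{tr}K)h\big)\cdot\mathcal L_\xi h\;dV_h=\int h(J,\xi)\,dV_h\quad\text{for all vector fields }\xi. \tag{1.2}$$

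Let $h_0$ be the metric of the unit sphere $S^3\subset\mathbb C^2$. We use the orthonormal frame
$$e_1=(-\bar x_2,\bar x_1),\qquad e_2=(-i\bar x_2,i\bar x_1),\qquad e_3=(ix_1,ix_2),$$
which is invariant under the linear action of $SU(2)$. The dual frame satisfies $d\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclic permutations, and $\sigma_1\wedge\sigma_2\wedge\sigma_3$ fixes the orientation. The orbits of any nonzero constant combination of the $e_i$ form a Hopf fibration. The complex vector field $m=e_1+ie_2$ annihilates holomorphic functions, and $\mathcal L_{e_3}m=2im$. The abbreviation TT means trace-free and divergence-free for $h_0$.

### 1.2 Hopfions in de Sitter spacetime

De Sitter spacetime is
$$g=\cos^{-2}\tau\,(-d\tau^2+h_0),\qquad |\tau|<\pi/2,$$
with conformal infinity $\mathcal I^\pm$ at $\tau=\pm\pi/2$. Put $P(\tau,x)=e^{-i\tau}x=(z,w)$. For $f$ holomorphic near the closed unit ball, define the *hopfion-like field*
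$$\mathcal F_f=f(z,w)\,dz\wedge dw=if\,e^{-2i\tau}(\sigma_3-d\tau)\wedge(\sigma_1+i\sigma_2). \tag{1.3}$$
It is closed, self-dual and null. This is Bateman's construction, as used in [5, 6]. At $\tau=0$ we have $Z=fm$. Writing $f=|f|e^{i\varphi}$,
$$E=|f|(\cos\varphi\,e_1-\sin\varphi\,e_2),\quad B=|f|(\sin\varphi\,e_1+\cos\varphi\,e_2),\quad E\times B=|f|^2e_3. \tag{1.4}$$

All the solutions of [1] belong to this class. Indeed, the cylinder $\mathbb R/2\pi\mathbb Z\times S^3$ is the space of rays of the cone $|X_0|^2=|X_1|^2+|X_2|^2$, with $z=X_1/X_0$ and $w=X_2/X_0$. For $b>0$, Minkowski coordinates $(T,Y)$ are introduced by
$$X_0=\frac{|Y|^2-(T-ib)^2}{2b},\qquad X_1=Y_3\pm i\,\frac{|Y|^2-T^2-b^2}{2b},\qquad X_2=Y_1+iY_2,$$
where the sign fixes the orientation. Pulling $dz\wedge d(w^l)$ back to the spheres of constant $T$ and $|Y|$ shows that $Y\cdot Z$ is proportional to $(Y_1+iY_2)^l/X_0^{l+1}$. This is the reduced data from which [1] obtains its fields by a conformal map.

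De Sitter spacetime is the region where a fixed timelike linear function of $X$ is positive. Since $U(2,1)$ is transitive on unit timelike vectors, we may choose the basis so that this function is $\operatorname{Re}X_0$. The change of basis acts on $(z,w)$ by an automorphism of the ball, which preserves the class (1.3). The solution of [1] with $l=1$ and $\beta=1$ corresponds to constant $f$.

## 2 Self-gravitating hopfion-like solutions

### 2.1 Homogeneous solutions of finite amplitude

Consider $SU(2)$-invariant fields
$$g=-dt^2+a^2H_{ij}\,\sigma_i\otimes\sigma_j,\qquad \det H=1,\qquad \mathcal Z=\tfrac12\psi_i\,d\sigma_i,$$
with $\psi(t)\in\mathbb C^3$. Then $Z=a^{-3}\psi_ie_i$, and the Maxwell equations become
$$\dot\psi=-\frac{2i}{a}H\psi. \tag{2.1}$$
In particular, $|\psi|$ is constant. The scalar curvature of a slice is $(6-U)/a^2$, where
$$U=6+2\operatorname{tr}H^2-4\operatorname{tr}H^{-1}.$$

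For $0<p\le\frac12$ define
$$s=\sqrt{4+p^2},\qquad\lambda=\frac{s+p}2,\qquad\delta=2s(s-2)+6p^2,\qquad a_0^2=1-\frac\delta6 .$$
Thus $\lambda-\lambda^{-1}=p$ and $\lambda+\lambda^{-1}=s$. Since $s-2\le p^2/4$ and $s<2.07$, we have $\delta<7.04\,p^2<2$. For a duality angle $\chi$, take at $t=0$
$$\begin{aligned}
h&=a_0^2\big(\lambda\,\sigma_1^2+\lambda^{-1}\sigma_2^2+\sigma_3^2\big),\\
K&=-a_0p\,(\sigma_1\otimes\sigma_2+\sigma_2\otimes\sigma_1),\\
\psi&=a_0p\,e^{i\chi}\big(\lambda^{-1/2},\,i\lambda^{1/2},\,0\big).
\end{aligned}\tag{2.2}$$
Here $E\perp B$ and $|E|=|B|=p/a_0$, so the field is initially null. At $p=\frac12$ we have $\rho>\Lambda/5$, so the field is not weak.

**Theorem 2.1.** *The data (2.2) satisfy the constraints. Their development exists for all $t\in\mathbb R$ and is causally geodesically complete. As $t\to\pm\infty$, we have $\dot a/a\to\pm1$, and $H$ and $\psi$ converge, with $H$ positive definite in the limit. As $p\to0$, the metric tends locally uniformly to the de Sitter metric and $\mathcal F/p\to e^{i\chi}dz\wedge dw$.*

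*Proof.* **Constraints.** We have $U=2s(s-2)$, $\operatorname{tr}K=0$ and $|K|^2=\rho=2p^2/a_0^2$. The first equation of (1.1) therefore reads $6-U-6p^2=6a_0^2$, which holds.

By invariance it suffices to check (1.2) for $\xi=e_i$. Both integrands vanish for $e_1$ and $e_2$. For $e_3$ we find
$$\mathcal L_{e_3}h=-2a_0^2p\,(\sigma_1\otimes\sigma_2+\sigma_2\otimes\sigma_1),$$
and both integrands equal $2p^2/a_0$.

**The potential.** The data are invariant under the frame rotation $(e_1,e_2,e_3)\mapsto(-e_1,-e_2,e_3)$, which is induced by an inner automorphism of $SU(2)$, combined with $\mathcal F\mapsto-\mathcal F$. Hence $H_{13}=H_{23}=\psi_3=0$ at all times.

Let $y=H_{33}$, and let $D\ge0$ be the difference of the other two eigenvalues of $H$. Then
$$\tfrac12U=3+D^2+y^2-2\sqrt{y^2D^2+4y}.$$
The inequality $2\sqrt X\le q+X/q$ with $q=2+D^2$ gives
$$\tfrac12U\ \ge\ 1+\frac{2y^2-4y}{2+D^2}\ \ge\ \frac{D^2}{2+D^2}. \tag{2.3}$$

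**Global existence.** We use a variant of Wald's argument [15]. Let $\mathring K$ be the trace-free part of $K$. The scalar constraint and the Raychaudhuri equation read
$$W:=6(1+\dot a^2-a^2)=U+a^2\big(|\mathring K|^2+2\rho\big),\qquad \ddot a=a-\frac a3\big(|\mathring K|^2+\rho\big). \tag{2.4}$$
Initially $W=\delta$ and $\dot a=0$. As long as $\dot a\ge0$, we have $\dot W=12\dot a(\ddot a-a)\le0$. Since $U\ge0$, it follows that
$$U\le\delta,\qquad|\mathring K|^2+\rho\le\frac\delta{a^2},\qquad\ddot a\ge\omega^2a,\qquad\text{where }\ \omega^2=1-\frac{\delta}{3a_0^2}=\frac{1-\delta/2}{a_0^2}>0. \tag{2.5}$$
The last inequality holds at $t=0$ and keeps $\dot a$ positive for $t>0$. Thus (2.5) holds throughout the future development, and $a\ge a_0\cosh\omega t$.

From $0\le W<6$ we get $\dot a\le a$. So $|K|$ and $|\psi|$ are bounded, and the system of ordinary differential equations has a solution for all $t\ge0$. Moreover,
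$$\int_0^\infty\frac{dt}a\le\frac{\pi}{2\omega a_0}=\frac{\pi}{2\sqrt{1-\delta/2}}. \tag{2.6}$$

**Asymptotics.** By (2.5) and (2.6), the norm $|H^{-1/2}\dot HH^{-1/2}|=2|\mathring K|$ is integrable. Hence $H$ has a positive definite limit, and then $\psi$ converges by (2.1). Boundedness of $W$ gives $\dot a/a\to1$.

Along a future-directed causal geodesic, let $\mathcal E$ be the derivative of $t$ with respect to the affine parameter. Then $d\ln\mathcal E/dt=-K(v,v)\le|\mathring K|$, where $|v|\le1$ is the spatial velocity. So $\mathcal E$ is bounded and the geodesic is future complete.

The same estimates hold after $t\mapsto-t$. The limit $p\to0$ follows from continuous dependence on the data and the linearity of (2.1). ∎

### 2.2 Solutions with a prescribed test-field limit

We now drop all symmetry. We use the nonlinear stability of de Sitter spacetime in the following form. The continuity statement comes from the symmetric hyperbolic form of the conformal field equations, and $\tau$ has been reparametrized to fix the position of $\mathcal I^\pm$.

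**Theorem 2.2** (Friedrich [16]; see also Lübbe and Valiente Kroon [17]). *For each $k\ge2$ there is $k'\ge k$ with the following property. Let a sequence of smooth Einstein–Maxwell data on $S^3$ tend to $(h_0,0,0)$ in $C^{k'}$. From some index on, the maximal developments are causally geodesically complete and can be represented on $\{|\tau|<\pi/2\}\times S^3$, with initial slice $\tau=0$, as $g=\Omega^{-2}\tilde g$. The fields $\tilde g,\Omega,\mathcal F$ extend in $C^k$ to $|\tau|\le\pi/2$, and $\Omega$ vanishes on the boundary. On this closed slab, $\tilde g\to-d\tau^2+h_0$ and $\Omega\to\cos\tau$ in $C^k$.*

This theorem requires data which satisfy the constraints. Their existence for a given Maxwell field is the content of appendix A.

**Theorem 2.3.** *Let $\mathcal F$ be any smooth Maxwell field on de Sitter spacetime, with data $\mathcal Z$ at $\tau=0$, and let $k\ge2$. For small $\varepsilon>0$ there are complete solutions $(g_\varepsilon,\mathcal F_\varepsilon)$, with conformal extensions as in Theorem 2.2, such that:*

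1. *the data satisfy $\mathcal Z_\varepsilon=\varepsilon\mathcal Z$ and $\|h_\varepsilon-h_0\|_{C^k}+\|K_\varepsilon\|_{C^k}=O(\varepsilon)$;*
2. *$\mathcal F_\varepsilon/\varepsilon\to\mathcal F$ in $C^k$ on the closed slab $|\tau|\le\pi/2$.*

*Proof.* Proposition A.1 provides data satisfying (1), in any fixed number of derivatives. Apply Theorem 2.2 to them with $k+4$ in place of $k$.

By conformal invariance, $\mathcal F_\varepsilon/\varepsilon$ solves the linear Maxwell equations of $\tilde g_\varepsilon$, with initial value $\mathcal Z$ independent of $\varepsilon$. These equations are symmetric hyperbolic, and their coefficients converge on the compact slab. The energy estimates and the Sobolev embedding give (2). ∎

By (1), the whole pattern of field lines on the initial slice is exactly that of the test field.

## 3 Topological properties of the solutions

### 3.1 Hopf fibrations at all times

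By Theorem 2.1, the conformal metric $a^{-2}g$ and the form $\mathcal Z$ of the homogeneous solutions extend continuously to the slices $t=\pm\infty$. We include these slices below.

**Theorem 3.1.** *Consider the solutions of Theorem 2.1.*

1. *If $p\le3/20$, then for every $\chi$ and every $t\in[-\infty,\infty]$ the electric, magnetic and Poynting lines form three Hopf fibrations of $S^3$.*
2. *For every $p\le1/2$ and all but countably many $\chi$, the electric and magnetic lines form Hopf fibrations for every $t\in[-\infty,\infty]$.*

*Proof.* The fields $E$, $B$ and $E\times B$ are $SU(2)$-invariant, so we only need to show that they do not vanish.

Regard $\psi$ as a vector in $\mathbb C^2$. Let $n\in S^2$ be its Stokes vector, with polar component
$$\cos\vartheta=\frac{2\operatorname{Im}(\bar\psi_1\psi_2)}{|\psi|^2}=\frac{2(\operatorname{Re}\psi\times\operatorname{Im}\psi)_3}{|\psi|^2}.$$
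The fields $E$ and $B$ are linearly independent exactly when $\cos\vartheta\ne0$. Initially $\cos\vartheta=2/s$, so $\vartheta=\arctan(p/2)\le p/2$.

By (2.1), $n$ rotates with angular speed $2D/a$. From (2.3) and (2.5) we have $D^2\le2\delta/(2-\delta)$. Together with (2.6) this gives, for all $t$,
$$\vartheta\le\frac p2+\frac{2\pi\sqrt\delta}{2-\delta}.$$
For $p\le3/20$ we have $\delta<4/25$, so the right side is less than $1.45<\pi/2$. This proves (1).

For general $p$, the function $\cos\vartheta$ is real-analytic in $t$ and nonzero at $t=0$. It therefore has countably many zeros in $[-\infty,\infty]$. Changing $\chi$ multiplies $\psi$ by a constant phase and leaves the metric and $\vartheta$ unchanged. Since $\psi\neq0$, at each of these zeros only finitely many $\chi$ modulo $2\pi$ make $\operatorname{Re}\psi$ or $\operatorname{Im}\psi$ vanish. This proves (2). ∎

### 3.2 Links which reach conformal infinity

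By an *electromagnetic link* we mean a link each of whose components is a closed electric or magnetic line. Isotopies are required to respect these labels.

**Theorem 3.2.** *Let $L$ be an electromagnetic link of $\mathcal F_f$ at $\tau=0$. Fix $k\ge2$ and $0<v<1$. For small $\varepsilon>0$ there are causally geodesically complete Einstein–Maxwell solutions with*
$$\|h_\varepsilon-h_0\|_{C^k}+\|K_\varepsilon\|_{C^k}=O(\varepsilon),\qquad\mathcal F_\varepsilon/\varepsilon\to\mathcal F_f\ \text{ in }C^k\text{ on }|\tau|\le\pi/2,$$
*which have the following properties.*

1. *Each slice $\tau=\mathrm{const}$, including $\mathcal I^\pm$, contains an electromagnetic link isotopic to $L$. This link depends continuously on $\tau$ in the $C^1$ topology.*
2. *Each smooth slice $\tau=T(x)$ with $|T|\le\pi/2$ and $|dT|_{h_0}\le v$ contains an electromagnetic link isotopic to $L$.*

*Moreover, every link in $S^3$, with any division of its components into electric and magnetic ones, is isotopic to such an $L$ for some $f$.*

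*Proof.* The last statement is Lemma B.1(1).

By Lemma B.1(2), there are functions $f_r\to f$ for which $L$ is still an electromagnetic link, and for which all its components are nondegenerate when $r\neq0$ is small. Nondegenerate means that $1$ is not an eigenvalue of the linearized return map. Fix such an $r$ and apply Theorem 2.3 to $\mathcal F_{f_r}$.

The test field is the pull-back by $P$ of the fixed two-form $\mathcal Z_r=f_r\,dx_1\wedge dx_2|_{S^3}$. Use $P$ to identify each slice $\tau=\mathrm{const}$ with $S^3$. Then $\mathcal F_\varepsilon/\varepsilon$ induces two-forms $\mathcal Z_{\varepsilon,\tau}$ which converge to $\mathcal Z_r$ in $C^1$, uniformly in $\tau\in[-\pi/2,\pi/2]$.

The return maps near the components of $L$ therefore converge in $C^1$, uniformly in $\tau$. By the implicit function theorem, each has a unique nearby fixed point, depending continuously on $\tau$. The corresponding closed lines are $C^1$-close to $L$. This proves (1).

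On a slice as in (2), the map $x\mapsto e^{-iT(x)}x$ has bounded derivative and Jacobian $1-e_3(T)\ge1-v$. It is a local diffeomorphism of $S^3$, hence a diffeomorphism. Scaling $T$ to zero gives an isotopy to the identity.

After this identification, the induced two-form converges to $\mathcal Z_r$ in $C^0$, uniformly in $T$. By Gronwall's inequality the return maps converge in $C^0$. A nondegenerate fixed point has index $\pm1$, so each perturbed map has a fixed point nearby. The resulting closed lines have positions and directions close to those of $L$, and so form a link isotopic to $L$.

Finally, let $r=r(\varepsilon)$ tend to zero so slowly that these conclusions remain valid. Then $\mathcal F_\varepsilon/\varepsilon\to\mathcal F_f$. The bound $O(\varepsilon)$ is uniform in $r$ by the last sentence of Proposition A.1. ∎

In particular, for $l=1$ and any value of the parameter $\beta$ of [1], any finite number of Hopf-linked lines can be kept for all time.

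## 4 Noether charges

### 4.1 The charge related with the Hopf rotation

The Hopf rotation $e_3$ is a Killing field of de Sitter spacetime. By (1.4), a hopfion-like field carries positive angular momentum along it. Identity (1.2) requires gravity to supply the opposite amount. We show that this is incompatible with nullity.

**Theorem 4.1.** *Let $f\not\equiv0$ and $\varepsilon_n\to0^+$. Consider smooth Einstein–Maxwell solutions with data on $S^3$ such that*
$$\|h_n-h_0\|_{C^5}+\|K_n\|_{C^4}\le C\varepsilon_n,\qquad Z_n/\varepsilon_n\to fm\ \text{ uniformly}. \tag{4.1}$$
*Then, for all large $n$:*

1. *$\|h_n-h_0\|_{C^1}\ge c\,\varepsilon_n$ and $\|K_n\|_{C^0}\ge c\,\varepsilon_n$, for some constant $c>0$;*
2. *there is no neighbourhood of the initial slice throughout which $\mathcal F_n$ is null.*

*Proof.* Put $\xi=e_3$ in (1.2). The right side is $2\varepsilon_n^2\int|f|^2+o(\varepsilon_n^2)$. Since $\mathcal L_{e_3}h_0=0$, the left side is at most a constant times $\|K_n\|_{C^0}\|h_n-h_0\|_{C^1}$. With (4.1) this proves (1).

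Suppose that (2) fails along a subsequence. Passing to a further subsequence, $(h_n-h_0,K_n)/\varepsilon_n$ converges in $C^4\times C^3$ to a solution $(\gamma,\kappa)$ of the linearized vacuum constraints. In the limit, (1.2) becomes
$$Q+2\int|f|^2=0,\qquad Q:=-\tfrac12\int\big(\kappa-(\operatorname{tr}\kappa)h_0\big)\cdot\mathcal L_{e_3}\gamma . \tag{4.2}$$
We obtain a contradiction by proving $Q\ge0$.

**Step 1: the charge in terms of the Weyl tensor.** Decompose $\gamma=\gamma^{TT}+\mathcal L_Xh_0+\phi h_0$. The linearized scalar constraint gives $(\Delta+3)\phi=0$. Hence $\nabla^2\phi=-\phi h_0$, and the last term can be absorbed in $\mathcal L_Xh_0$.

The tensor $\kappa-(\operatorname{tr}\kappa)h_0$ is divergence-free, so it is orthogonal to $\mathcal L_{e_3}\mathcal L_Xh_0=\mathcal L_{[e_3,X]}h_0$. Therefore
$$Q=-\tfrac12\int\kappa^{TT}\cdot\mathcal L_{e_3}\gamma^{TT}.$$

Let $\Psi_n$ be the electric part plus $i$ times the magnetic part of the Weyl tensor, with the same duality convention as for $Z_n$. By the Gauss–Codazzi equations, $\Psi_n/\varepsilon_n$ converges to the linearization of $\operatorname{Ric}(h)-2h+i\operatorname{curl}K$. Here $(\operatorname{curl}S)_{ij}=\epsilon_{kl(i}\nabla^kS^l{}_{j)}$.

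The limit $\Psi$ is TT by the linearized Bianchi identity. Since $\operatorname{curl}$ is symmetric and preserves TT tensors,
$$\Psi=\tfrac12(\operatorname{curl}^2-1)\gamma^{TT}+i\operatorname{curl}\kappa^{TT}. \tag{4.3}$$
With this sign, $\Psi$ and $Z$ both obey $\partial_t=-i\operatorname{curl}$ in the principal part, as equal duality requires.

Expand $\Psi=\sum\Psi_{\nu\mu}$ into joint eigentensors, with $\operatorname{curl}\Psi_{\nu\mu}=\nu\Psi_{\nu\mu}$ and $\mathcal L_{e_3}\Psi_{\nu\mu}=i\mu\Psi_{\nu\mu}$. On TT tensors $|\nu|\ge3$. The operator $A=[\operatorname{curl}(\operatorname{curl}^2-1)]^{-1}\mathcal L_{e_3}$ is real and skew. Hence (4.3) gives
$$Q=-\int\operatorname{Im}\Psi\cdot A\operatorname{Re}\Psi=\frac1{2i}\int\bar\Psi\cdot A\Psi=\frac12\sum_{\nu,\mu}\frac{\mu\,\|\Psi_{\nu\mu}\|^2}{\nu(\nu^2-1)}. \tag{4.4}$$

**Step 2: the consequence of nullity.** The rays of a nonzero null Maxwell field are geodesic and shear-free, by the Mariot–Robinson theorem. The Ricci tensor has the form $3g+\Phi\,k\otimes k$, with $k$ tangent to the rays. By the Goldberg–Sachs theorem for aligned radiation, $k$ is then a repeated principal direction of the Weyl tensor [18, chapter 7]. In three-dimensional terms,
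$$\Psi_n(Z_n,Z_n)=\Psi_n(Z_n,E_n\times B_n)=0.$$
In the limit, $\Psi(m,m)=\Psi(m,e_3)=0$ on the dense set $\{f\ne0\}$, and so everywhere. Thus
$$\Psi=A_0(3e_3\otimes e_3-h_0)+A_1(m\otimes e_3+e_3\otimes m)+A_2\,m\otimes m.$$
Since $\nabla_{e_i}e_j=-\epsilon_{ijk}e_k$, the divergence of a symmetric tensor has frame components $\sum_ie_i(\Psi_{ij})$. The equation $\operatorname{div}\Psi=0$ becomes
$$m(A_0)=0,\qquad m(A_1)=-2e_3(A_0),\qquad m(A_2)=\tfrac12\bar m(A_0)-e_3(A_1). \tag{4.5}$$

**Step 3: positivity.** Project $\Psi$ onto tensors of weight $\mu$ whose frame components are spherical harmonics of degree $N$. This projection preserves the form of $\Psi$ and equations (4.5).

If the projection is nonzero, the first nonzero function among $A_0,A_1,A_2$ is annihilated by $m$. It is then a homogeneous holomorphic polynomial of degree $N$. Since $m$ has weight $2$, we get $\mu\in\{N,N+2,N+4\}$.

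We now use the standard decomposition of TT harmonics on $S^3$ under $SU(2)\times SU(2)$ (see e.g. [19]). Those with frame components of degree $N$ form two families:

- spins $(\frac N2,\frac N2+2)$, with $\nu=N+3$;
- for $N\ge4$, spins $(\frac N2,\frac N2-2)$, with $\nu=-(N-1)$.

The field $e_3$ belongs to the second factor, so $|\mu|\le N-4$ in the second family. Hence only the first family occurs in $\Psi$. Every term in (4.4) has $\nu\geq 3$ and $\mu\ge0$, so $Q\ge0$. This contradicts (4.2). ∎

The proof also bears on the gravitational hopfions proposed for further study in [1]. Suppose that a linearized vacuum field has the rays of (1.3) as a repeated principal direction. If it is tangent to a family of exact vacuum data on $S^3$, then (4.2) holds with $f=0$. Step 3 forces $N=\mu=0$, so $\Psi$ is a constant multiple of $3e_3\otimes e_3-h_0$. Consequently, the gravitational hopfions of types N and III [13] along these rays are not tangent to any such family.

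### 4.2 Helicity

Write $\mathcal F=d\mathcal A$. The total helicity of a slice is
$$\mathcal H=\frac1{8\pi}\int\bar{\mathcal A}\wedge d\mathcal A .$$
It is conserved for every metric, because $\bar{\mathcal F}\wedge\mathcal F=0$.

For the solutions of Theorem 2.1, the potential on a slice is $\frac12\psi_i\sigma_i$. Hence
$$\mathcal H=\frac\pi8|\psi|^2=\frac\pi8\,p^2\sqrt{4+p^2}\,\Big(1-\frac\delta6\Big).$$
For the solutions of Theorem 2.3, $\mathcal H$ equals exactly $\varepsilon^2$ times the helicity of the test field.

## 5 Conclusions

The hopfion-like fields of de Sitter spacetime survive their own gravity, provided that a gravitational wave cancels their charges. For the homogeneous hopfion the full Hopf structure persists at finite amplitude, through the cosmological horizon and up to $\mathcal I^\pm$. Without symmetry, any prescribed link persists at small amplitude.

This extends the result of [1], and the realization of all links in [6], to complete solutions of the Einstein–Maxwell equations. Theorem 4.1 shows that the mechanism had to change. In the regime considered here the field cannot remain null, and its lines are protected by symmetry or by nondegeneracy.

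### 5.1 Perspective of further research

Two questions are not settled here.

1. **All lines of an inhomogeneous hopfion.** Theorem 3.2 preserves finitely many prescribed lines. We do not know whether all lines can remain closed when $f$ is not constant.
2. **Null fields on strongly deformed geometries.** Theorem 4.1 assumes (4.1). It does not exclude null solutions whose gravitational perturbation is much larger than the electromagnetic amplitude.

## A Solution of the constraint equations

The reduction to finitely many quadratic conditions follows the theory of linearization stability [20, 21]. What has to be shown here is that these conditions can be met, nondegenerately, for every Maxwell field.

**Proposition A.1.** *Let $\mathcal Z$ be a smooth closed complex two-form on $S^3$, and fix $k$. For small $\varepsilon$ there are smooth solutions $(h_\varepsilon,K_\varepsilon,\varepsilon\mathcal Z)$ of (1.1) with $(h_\varepsilon-h_0,K_\varepsilon)=O(\varepsilon)$ in $C^k$. The bound is locally uniform when $\mathcal Z$ depends smoothly on a parameter.*

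*Proof.* Write (1.1) as $\mathcal C(h,K)=\varepsilon^2\mathcal S(h)$, where
$$\mathcal C=\big(R-|K|^2+(\operatorname{tr}K)^2-6,\ \operatorname{div}K-d\operatorname{tr}K\big)$$
and $\mathcal S=(2\rho,-J)$ is computed from $h$ and $\mathcal Z$. We work in Hölder spaces of high order.

**The linear part.** Let $\mathcal K$ be the ten-dimensional space of pairs $(\ell,\xi)$, where $\ell$ is a linear function on $\mathbb R^4\supset S^3$ and $\xi$ is a Killing field. Let $\mathbb LX$ be the trace-free part of $\mathcal L_Xh_0$.

Consider triples $y=(\phi,X,\ell')$, with $\phi$ orthogonal to linear functions, $X$ orthogonal to conformal Killing fields, and $\ell'$ linear. The derivative of $\mathcal C$ at $(h_0,0)$ in the direction $(\phi h_0,\mathbb LX+\ell'h_0)$ is
$$\mathcal Dy=\big(-2(\Delta+3)\phi,\ \operatorname{div}\mathbb LX-2\,d\ell'\big).$$
The conformal Killing fields are sums of Killing fields and gradients of linear functions. By elliptic theory, $\mathcal D$ is therefore an isomorphism onto the annihilator of $\mathcal K$.

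**The quadratic part.** For TT tensors $\gamma,\kappa$ we have $\mathcal C(h_0+\varepsilon\gamma,\varepsilon\kappa)=\varepsilon^2\mathcal Q(\gamma,\kappa)+O(\varepsilon^3)$. Integration by parts, as in (1.2), gives
$$\langle\mathcal Q,(0,\xi)\rangle=-\tfrac12\int\kappa\cdot\mathcal L_\xi\gamma,\qquad\langle\mathcal Q,(\ell,0)\rangle=c_\ell(\gamma)-\int\ell\,|\kappa|^2, \tag{A.1}$$
where $c_\ell(\gamma)$ does not depend on $\kappa$.

Every ball in $S^3$ supports a nonzero smooth TT tensor, for instance the linearized Cotton–York tensor of a suitable perturbation supported there. For such a tensor $S$, normalized in $L^2$, put $b(S)=\int x\,|S|^2\in\mathbb R^4$. If the ball is small, $b(S)$ is close to its centre.

Choose eleven such tensors with disjoint supports, so that:

- the vectors $b(\gamma_1),b(\gamma_2),b(\gamma_3)$ are linearly independent;
- the vectors $b(\kappa_1),\dots,b(\kappa_8)$ are close to the four basis vectors of $\mathbb R^4$ and their negatives.

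For a Killing field $\zeta$ and numbers $s_j>0$, set
$$\gamma=\gamma_1+\gamma_2+\gamma_3,\qquad\kappa=\mathcal L_\zeta\gamma+\sum_{j=1}^8s_j\kappa_j.$$

If $\mathcal L_\zeta\gamma=0$, the flow of $\zeta$ preserves each $|\gamma_i|^2$, and hence fixes each $b(\gamma_i)$. An element of $\mathfrak{so}(4)$ which annihilates three independent vectors is zero. Thus $\int\mathcal L_\zeta\gamma\cdot\mathcal L_\xi\gamma$ is a positive definite form on Killing fields.

Since the supports are disjoint, the first expression in (A.1) depends only on $\zeta$. It defines an isomorphism $\mathfrak{so}(4)\to\mathfrak{so}(4)^*$.

For fixed $\zeta$, the second expression is represented by a fixed vector minus $\sum s_j^2\,b(\kappa_j)$. This map from $(0,\infty)^8$ to $\mathbb R^4$ is a surjective submersion, because $0$ lies in the interior of the convex hull of the $b(\kappa_j)$.

Hence $(\zeta,s)\mapsto\mathcal Q(\gamma,\kappa)|_{\mathcal K}$ is a surjective submersion onto $\mathcal K^*$.

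**The nonlinear equation.** Put
$$h=h_0+\varepsilon\gamma+\varepsilon^2\phi h_0,\qquad K=\varepsilon\kappa+\varepsilon^2(\mathbb LX+\ell'h_0).$$
The map $\varepsilon^{-2}\mathcal C(h,K)-\mathcal S(h)$ extends smoothly to $\varepsilon=0$, where it equals
$$\mathcal Dy+\mathcal Q(\gamma,\kappa)-\mathcal S(h_0).$$
Choose $(\zeta,s)$ so that the last two terms cancel on $\mathcal K$, and then choose $y$ so that the whole expression vanishes.

At this zero, the derivative in $(y,\zeta,s)$ is surjective with finite-dimensional kernel. The implicit function theorem gives solutions depending smoothly on $\varepsilon$ and on any parameter in $\mathcal Z$. For small $\varepsilon$ the system for $(\phi,X)$ is elliptic, so these solutions are smooth. ∎

## B Closed lines of hopfion-like fields

Part (1) of the next lemma is Bode's construction [6], which rests on the interpolation theorem of Burns and Stout [22]. We include the argument because part (2) needs interpolation of a normal derivative as well.

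**Lemma B.1.**

1. *Every link with components labelled electric or magnetic is isotopic to an electromagnetic link of some $\mathcal F_f$.*
2. *Let $L$ be an electromagnetic link of $\mathcal F_f$. There is a function $u$, holomorphic near the closed ball, such that $L$ is an electromagnetic link for $f_r=fe^{ru}$ for all real $r$. All its components are nondegenerate for small $r\ne0$.*

*Proof.* **Interpolation.** Let $L$ be a real-analytic Legendrian link, that is, one tangent to $\operatorname{span}(e_1,e_2)$. Complexify the parametrization $c(\theta)$ of each component to a thin annulus.

The function $|c(\theta)|^2-1$ vanishes for real $\theta$. Its gradient vanishes there too, because $c'$ lies in the complex tangent line of the sphere. Its Laplacian is $4|c'|^2>0$. Hence it is positive for small $\operatorname{Im}\theta\neq0$.

The annuli therefore intersect a slightly larger open ball $\mathbb B$ in a closed complex submanifold $\Gamma$. By Cartan's Theorem B, every function holomorphic near $\Gamma$ agrees to first order along $\Gamma$ with a function holomorphic on $\mathbb B$.

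**Part (1).** Every link has a smooth Legendrian representative. In an analytic Darboux chart with contact form $dq_3-q_2\,dq_1$, approximate $q_1$ and $q_2$ by trigonometric polynomials. Add a small multiple of $q_1'$ to $q_2$ so that $\oint q_2\,dq_1=0$, and integrate to find $q_3$. This gives a real-analytic Legendrian representative.

Write $c'=\mu_1e_1+\mu_2e_2$. Prescribe $f=\mu_1-i\mu_2$ on electric components and $f=\mu_2+i\mu_1$ on magnetic ones. These functions are real-analytic, so they extend to thin annuli and then to $\mathbb B$. By (1.4), $L$ is an electromagnetic link of $\mathcal F_f$.

**Part (2).** By (1.4), $L$ is real-analytic and Legendrian. Near $\Gamma$, the map $(\theta,u_0)\mapsto(1+u_0)c(\theta)$ defines holomorphic coordinates. Let $u$ be holomorphic on $\mathbb B$ and agree with $u_0$ to first order along $\Gamma$. On $L$ we then have
$$u=0,\qquad du(e_1)=du(e_2)=0,\qquad du(e_3)=i. \tag{B.1}$$
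In particular $f_r=f$ on $L$, so $L$ remains an electromagnetic link.

Near a component, the lines are the orbits of $X=\cos\varphi\,e_1-\sin\varphi\,e_2$. Here $\varphi=\arg f$ for electric lines and $\varphi=\arg f-\pi/2$ for magnetic ones. With $Y=\sin\varphi\,e_1+\cos\varphi\,e_2$, we find modulo $X$
$$[X,Y]\equiv Y(\varphi)\,Y-2e_3,\qquad[X,e_3]\equiv\big(2+e_3(\varphi)\big)Y.$$
A transverse variation $\tilde qY+qe_3$ along the line therefore satisfies
$$q'=2\tilde q,\qquad\tilde q'=-Y(\varphi)\,\tilde q-\big(2+e_3(\varphi)\big)q.$$

Passing to $f_r$ replaces $\varphi$ by $\varphi+r\operatorname{Im}u$. By (B.1), the variational equation becomes
$$q''+Y(\varphi)\,q'+2\big(2+e_3(\varphi)+r\big)q=0.$$
Let $M_r$ be its monodromy matrix. The function $\det(M_r-1)$ is entire in $r$.

For large negative $r$ the coefficient of $q$ is negative. The maximum principle then excludes nonzero periodic solutions, so $\det(M_r-1)\neq0$. Hence the zeros of this function are isolated. Since $L$ has finitely many components, all of them are nondegenerate for small $r\ne0$. ∎
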